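\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\p}{\partial}
\newcommand{\Dir}{\mathbf d}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Error-field penetration and hysteresis in two-dimensional viscous resistive magnetohydrodynamics}
\author{Claude}
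\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a plasma flowing along a sheared magnetic field in a periodic channel, with a small static resonant perturbation of the field at the walls. A formal theory due to Fitzpatrick predicts that the flow screens this ``error field'' up to a threshold, beyond which the flow collapses and the field lines reconnect. We prove this prediction for the nonlinear MHD equations in the visco-resistive scaling. Away from the thresholds, we show that (A) there are exactly one or three steady states, one for each root of the torque balance equation, (B) the screened and locked states are exponentially stable and the intermediate state is linearly unstable, and (C) every finite-energy solution, of any size, converges to a steady state. We also show that (D) the transition is governed by a heat equation with a nonlinear point source, which yields hysteresis. The main tool is an enhanced dissipation estimate, uniform in the time frequency and valid with no-slip walls.
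\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

Let $I=(-1,1)$ and $\Omega=(\mathbb R/\frac{2\pi}{\alpha}\mathbb Z)\times I$. We consider the incompressible MHD equations for a velocity $v$ and a magnetic field $\nabla^\perp A=(\p_yA,-\p_xA)$:
\begin{equation}\label{MHD}
\left\{\begin{aligned}
&\p_tv+v\cdot\nabla v+\nabla p=\nu\Delta v-\Delta A\,\nabla A,\qquad \nabla\cdot v=0,\\
&\p_tA+v\cdot\nabla A=\eta(\Delta A-1),\\
&v=(V,0),\qquad A=\tfrac12+\eps\cos\alpha x\qquad\text{on }y=\pm1 .
\end{aligned}\right.
\end{equation}
The pressure is periodic. The viscosity $\nu$ and the resistivity $\eta$ are small, while $\alpha>0$ and the Prandtl number $\nu/\eta>0$ are arbitrary and fixed. For $\eps=0$ there is the equilibrium $v=(V,0)$, $A=y^2/2$, whose magnetic field $(y,0)$ vanishes on the resonant line $y=0$. The boundary term $\eps\cos\alpha x$ is the error field.

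For $V=0$ this is Taylor's problem of forced reconnection, analyzed by Hahm and Kulsrud \cite{HK}. With flow it is the basic slab model for the response of a rotating tokamak plasma to a misalignment of the coils. Fitzpatrick and Hender \cite{FH} and Fitzpatrick \cite{F93,F98,F03} developed its theory by matched asymptotics. The flow induces a current sheet at $y=0$ which prevents reconnection, and the Lorentz force on this sheet brakes the flow. Balancing this force against viscosity gives an algebraic equation with up to three roots. Above a critical amplitude the root with fast flow disappears, and the error field \emph{penetrates}. This theory and its extensions are used to estimate tolerable error fields in fusion devices \cite{F23}, and the transition is seen in nonlinear simulations \cite{Hu}. The derivation assumes a linear response in the layer, a single harmonic and a slow evolution. To our knowledge, the bifurcation has not been proved for the MHD equations.

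The mathematical work that we know of on sheared fields concerns the unforced problem. For linearized ideal MHD, Ren and Zhao \cite{RZ} proved damping by phase mixing, and Zhai, Zhang and Zhao \cite{ZZZ} proved the generation of a magnetic island. Closest to our work is the recent preprint \cite{ED}. It separates a slow island mode, decaying at rate $\nu^{2/3}$, from a rapidly decaying remainder, and obtains nonlinear enhanced dissipation for small data. In \eqref{MHD} the forcing persists, the mean flow changes at leading order, and several attractors coexist. Our aim is to describe all of them and the fate of all solutions.

The width of the layer and the reconnection time are
\begin{equation}\label{units}
\delta=\Big(\frac{\nu\eta}{\alpha^2}\Big)^{1/6},\qquad \tau=\frac{C_0\delta}{\eta},\qquad C_0=6^{2/3}\pi\frac{\Gamma(5/6)}{\Gamma(1/6)}=2.10\ldots
\end{equation}
We write $\eps=a\eps_*$ and $V=bV_*$, where
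\[
e_*=\frac1\alpha\Big(\frac\nu\tau\Big)^{1/2},\qquad \eps_*=2e_*\cosh\alpha,\qquad V_*=\frac{2\coth\alpha}{\tau}.
\]
Thus $\nu\approx\eta\approx\delta^3$, $\tau\approx\delta^{-2}$, $\eps_*\approx\delta^{5/2}$ and $V_*\approx\delta^2$. Let $\av{\cdot}$ be the average in $x$. The normalized mean flow and reconnected flux are
\[
W=\av{v_1}/V_*,\qquad \Phi=\av{e^{-i\alpha x}A(x,0)}/e_* .
\]
The torque balance equation is
\begin{equation}\label{torque}
r+a^2\cT(r)=b,\qquad \cT(r)=\frac r{1+r^2}.
\end{equation}
To a real root $r$ we associate $W_r(y)=r+(b-r)|y|$ and $\zeta_r=a/(1+ir)$. We call $r$ \emph{stable} if $1+a^2\cT'(r)>0$.

For $b>3\sqrt3$, the function $(b-r)(1+r^2)/r$ has a local minimum $a_-(b)^2$ and a local maximum $a_+(b)^2$ on $(0,b)$. If $a_-<a<a_+$, there are three simple roots. The smallest (\emph{locked}) and the largest (\emph{screened}) are stable, and the middle one is not. If $a\notin[a_-,a_+]$, or if $b<3\sqrt3$, there is one root, and it is stable.

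\begin{theorem}\label{thm1}
Let $a,b>0$ be such that all real roots of \eqref{torque} are simple. For all sufficiently small $\delta$ the following holds.
\begin{itemize}
\item[(i)] The steady states of \eqref{MHD} are in bijection with these roots. The state $Z_r$ corresponding to $r$ satisfies
\[
\nm{W-W_r}_{H^1}+|\Phi-\zeta_r|\ls\delta^{1/2}.
\]
\item[(ii)] If $r$ is stable, then $Z_r$ is locally exponentially stable in the energy norm, with rate $\gtrsim\nu$. Otherwise the linearization at $Z_r$ has a positive eigenvalue.
\item[(iii)] Every finite-energy solution of \eqref{MHD} converges in the energy norm to one of the $Z_r$ as $t\to\infty$.
\end{itemize}
\end{theorem}

The evolution is described, in the time $s=\nu t$, by
\begin{equation}\label{limit}
\p_sW^0=\p_y^2W^0-2a^2\cT\big(W^0(s,0)\big)\Dir,\qquad W^0(s,\pm1)=b,
\end{equation}
where $\Dir$ is the Dirac mass at $y=0$. The equilibria of \eqref{limit} are the $W_r$.

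\begin{theorem}\label{thm2}
Fix $a,b,M,S>0$. Consider a solution of \eqref{MHD} with
\[
\nm{v(0)-(V,0)}_{L^2}+\nm{\nabla(A(0)-y^2/2)}_{L^2}\le M\delta^2,
\]
and let $W^0$ solve \eqref{limit} with $W^0|_{s=0}=W|_{s=0}=W_{in}$. For small $\delta$, on $0\le s\le S$,
\begin{equation}\label{conv}
\nm{W-W^0}_{L^\infty_sH^{-1}\cap L^2_sL^2}+\Big\lVert\Phi-\frac a{1+iW^0(s,0)}\Big\rVert_{L^1_s}\ls_{M,S}\delta^{1/5}.
\end{equation}
Suppose also that all roots are simple and that $W^0(s)\to W_r$ as $s\to\infty$, with $r$ stable. Then the solution converges to $Z_r$, provided that $\delta$ is small depending on $a,b,M$ and $W_{in}$.
\end{theorem}

\begin{remark}[Thresholds]
The penetration and unlocking thresholds are $a_+(b)\eps_*$ and $a_-(b)\eps_*$. As $b\to\infty$ we have $a_+\sim b/2$ and $a_-\sim\sqrt{2b}$, so that
\[
a_+\eps_*\sim\frac{\sinh\alpha}{2\alpha}V(\nu\tau)^{1/2}\approx V\nu^{7/12}\eta^{-5/12}.
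\]
The screened branch ends at $r\sim b/2$, when the flow at the resonance has been halved. These are the predictions of \cite{F93,F98}.
\end{remark}

\begin{remark}[Hysteresis]
Let $a_-<a<a_+$. Equation \eqref{limit} has a comparison principle, as one sees by testing the equation for a difference with its positive part. The uniform flow $W_{in}=b$ lies above all equilibria, so by Theorem \ref{thm2} it leads to the screened state. The steady profile for any amplitude $a'>a_+$ lies below all equilibria for $a$, so it leads to the locked state. Thus raising the error field past $a_+$ and lowering it back to $a$ leaves the plasma locked.
\end{remark}

\begin{remark}[Scope]
The limit $\delta\to0$ is taken with $a,b$ fixed. We do not treat the regimes of faster flow in \cite{F98}, islands wider than the layer, or two-fluid effects. Theorem \ref{thm1} excludes the fold points $a=a_\pm$, whereas \eqref{conv} includes them.
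\end{remark}

Three time scales explain the result. Phase mixing dissipates Alfv\'en waves in time $\delta^{-1}$, the flux on the resonant line relaxes in time $\delta^{-2}$, and the mean flow relaxes in time $\delta^{-3}$. The difficulty is that the energy estimate bounds a general solution only by $\delta^2$. This allows stresses of size $\delta^4$, while the torque to be computed has size $\delta^5$. Enhanced dissipation, applied to the nonlinear equation, recovers the missing factor.

\subsection{Notation and conventions}

We write $f\ls g$ if $f\le Cg$ with $C$ independent of $\delta$, and $f\approx g$ if also $g\ls f$. Constants may depend on $\alpha$, on $\nu/\eta$, on upper bounds for $a,b\ge0$ and, where a simple root is used, on a lower bound for $|1+a^2\cT'(r)|$. They do not depend on the time interval unless this is indicated. The parameter $\delta$ is always small.

The $L^2$ norm is $\nm\cdot$, the measure in $x$ has mass one, and $H^{-1}$ is the dual of $H^1_0(I)$. A prime on a function of $y$ denotes $\p_y$. We write $g=\sum_{k\in\alpha\mathbb Z}g_k(y)e^{ikx}$ and $g_{\ne}=g-g_0$. On the mode $k$, $\Delta=\p_y^2-k^2$ and $|\nabla g_k|^2=|g_k'|^2+k^2|g_k|^2$.

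\section{Outline of the proof}

\subsection{Reformulation of the problem}

Write $v=(V,0)+u$ and $A=y^2/2+e+\psi$, where
\[
e=\eps\cos(\alpha x)\cosh(\alpha y)/\cosh\alpha
\]
is harmonic and $e_\alpha(0)=ae_*$. Then $u$ and $\psi$ vanish on the walls. Set $j=\Delta\psi$, $\omega=\p_yu_1-\p_xu_2$ and $U=\av{u_1}$. We write $z=(u,\psi)$ and $z_e=(0,e)$. Inside norms and products, $z$ stands for the vector $(u,\nabla\psi)$. Thus $\nm z$ is the energy norm, and
\[
D=D(z):=(\nm{\nabla u}^2+\nm j^2)^{1/2}\approx\nm z_{H^1}.
\]
With $d_t=\p_t+V\p_x$, and first components understood modulo gradients, define
\begin{align*}
\mathsf Lz&=\big(d_tu-\nu\Delta u+(0,yj),\ \ d_t\psi+yu_2-\eta j\big),\\
\cB(z,\tilde z)&=\big(-\omega\,(\tilde u_2,-\tilde u_1)-j\nabla\tilde\psi,\ \ -u\cdot\nabla\tilde\psi\big).
\end{align*}
Note that $\cB(z_e,\cdot)=0$. The system \eqref{MHD} becomes
\begin{equation}\label{eq}
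\mathsf Lz=\cB(z+z_e,z+z_e)-(0,V\p_xe).
\end{equation}
For divergence-free $u(0)\in L^2$ tangent to the walls and $\psi(0)\in H_0^1$, there is a unique global solution $z\in C_tL^2\cap L^2_{t,loc}H^1$, by the usual two-dimensional Galerkin argument \cite{ST}. These are the finite-energy solutions. Testing with $(u,-j)$ gives
\begin{equation}\label{energy}
\frac12\frac d{dt}\nm z^2+\nu\nm{\nabla u}^2+\eta\nm j^2=V\int j\,\p_xe .
\end{equation}

For $k\neq0$ let
\[
G_k(y)=\frac{\sinh k(1-|y|)}{\sinh k},\qquad \Psi_k=\psi_k(0),\qquad z_k^\perp=(u_k,\psi_k-\Psi_kG_k),
\]
and let $z^\perp=\sum_{k\ne0}z_k^\perp e^{ikx}$. We call $\Psi_kG_k$ the \emph{slow part}; compare the splitting in \cite{ED}. The decomposition is orthogonal for the energy, $\nm{\nabla G_k}^2\approx|k|$, and
\begin{equation}\label{green}
\int_I j_kG_k=-2k\coth(k)\,\Psi_k .
\end{equation}

\subsection{Main estimates}

Throughout, $\ell\in[\delta,\delta^{1/2}]$ is a parameter and $\ell_k=\ell|k|^{-1/5}$. Define
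\[
X^2=X_\ell(z)^2=D^2+\sum_{k\ne0}\Big(\ell_k^{-2}\nm{z_k^\perp}^2+\ell_k^{-1}|k\Psi_k|^2\Big).
\]
This norm decreases with $\ell$. We denote by $D_k^2$ and $X_k^2$ the contributions of the mode $k$.

\begin{lemma}\label{lem:X}
There holds
\begin{gather}
\nm{z^\perp}\ls\ell X,\qquad \nm{|\p_x|^{1/2}z^\perp}\ls\ell^{5/8}X,\label{X1}\\
\nm{z_{\ne}}_{L^\infty_yH^{1/10}_x}+\nm{|\p_x|^{1/2}z_{\ne}}+\Big(\sum_k|k\Psi_k|^2\Big)^{1/2}\ls\ell^{1/2}X,\label{X2}\\
\nm{u_{\ne}\otimes\tilde z_{\ne}}\ls\ell^{5/4}X_\ell(z)X_\ell(\tilde z).\label{X3}
\end{gather}
\end{lemma}

\begin{proof}
Let $\lambda_k=\min(\ell_k,|k|^{-1})$. Since $|k|\nm{z_k}+|k|^{3/2}|\Psi_k|\ls D_k$, we have $\nm{z_k^\perp}\ls\lambda_kX_k$ and $|k\Psi_k|\ls\lambda_k^{1/2}X_k$. Interpolation on each half of $I$ gives $\nm{z_k^\perp}_\infty^2\ls\nm{z_k^\perp}D_k$, so $\nm{z_k}_\infty\ls\lambda_k^{1/2}X_k$. Now $\lambda_k\le\ell_k$ and $\lambda_k\le\ell^{5/8}|k|^{-1/2}$ give \eqref{X1} and \eqref{X2}. For \eqref{X3}, use $\lambda_k\le\ell^{5/6}|k|^{-1/3}$ and Sobolev embedding to put $u_{\ne}$ in $L^2_yL^6_x$ and $\tilde z_{\ne}$ in $L^\infty_yL^3_x$.
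\end{proof}

The first step brings every solution into a ball of radius $O(\delta^2)$.

\begin{proposition}\label{prop:abs}
Every solution of \eqref{eq} satisfies, for some $c>0$,
\[
\nm{z(t)}^2\ls e^{-c\nu t}\nm{z(0)}^2+\delta^4,\qquad \delta^3\int_0^TD^2\,dt\ls\nm{z(0)}^2+\delta^4(1+\nu T).
\]
Every steady state satisfies $D\ls\delta^2$.
\end{proposition}

The second step upgrades $D$ to $X_\ell$. For a source $R=(F,f)$ let $|R|_*=\sup_{k\ne0}(\nm{F_k}+\nm{\nabla f_k})$. The embedding $H^1\subset L^\infty_yL^2_x$ gives
\begin{equation}\label{Bstar}
|\cB(z,\tilde z)|_*\ls\nm z_{H^1}\nm{\tilde z}_{H^1}.
\end{equation}

\begin{proposition}\label{prop:ED}
There is $c_1>0$ such that, if $\mathsf Lz=\cB(z,z)+R$ on $[0,T]$ and $\sup_t\nm z\le c_1\ell^{5/2}$, then
\[
\nm{X_\ell}_{L^2_t}\ls\nm D_{L^2_t}+\delta^{-3/2}\sup_t\nm z+\delta^{-2}\nm{|R|_*}_{L^2_t}.
\]
If $z$ is time-independent and $\mathsf Lz=R$, then $X_\delta\ls D+\delta^{-2}|R|_*$, with no smallness assumption.
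\end{proposition}

Using enhanced dissipation to absorb a nonlinearity is a familiar technique for shear flows \cite{BVW} and weakly collisional plasmas \cite{B}. We pass from resolvent bounds to space-time bounds as in \cite{CLWZ}.

The third step derives the reduced system. In the time $s=\nu t$, with $w=W(s,0)$ and $\kappa=\nu\tau\tanh(\alpha)/(2\alpha)\approx\delta$, it reads
\begin{equation}\label{red}
\p_sW-W''=2a(\im\zeta)\Dir+h_1,\qquad \kappa\p_s\zeta+(1+iw)\zeta=a+h_2 .
\end{equation}
Write $|h|=\nm{h_1}_{H^{-1}}+|h_2|$, $\cX=\delta^{-2}X_\ell(z)$ and $\theta=\ell^{3/2}/\delta$.

\begin{proposition}\label{prop:red}
There is a linear functional $P$ with
\begin{equation}\label{P}
|P(z)-\Psi_\alpha|\ls\delta D,\qquad |P(z)|\ls\nm z,
\end{equation}
such that, for every solution of \eqref{eq}, $W=b+U/V_*$ and $\zeta=a+P(z)/e_*$ solve \eqref{red} with $|h|\ls\theta(1+\cX^2)$. Moreover
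\begin{equation}\label{psi0}
\nm{\p_s\psi_0-(\eta/\nu)\psi_0''}\ls\delta^2\theta(1+\cX^2).
\end{equation}
\end{proposition}

We use three values of $\ell$. For steady states, $\ell=\delta$. For general solutions, Proposition \ref{prop:abs} allows $\ell\approx\delta^{4/5}$, so that $\theta\approx\delta^{1/5}$. This brings each solution within $O(\delta^{11/5})$ of a steady state. The local estimate of \S\ref{sec:local}, with $\ell=\delta^{5/6}$, works in the larger ball of radius $c\delta^{13/6}$ and gives convergence.

\section{Global energy estimate}

We prove Proposition \ref{prop:abs} by Hopf's cutoff method \cite{Hopf}. Let $K\ge1$, and let $\chi(y)$ be a smooth cutoff equal to $1$ within $K\delta$ of $\{0,\pm1\}$ and to $0$ beyond $2K\delta$. Put $u^b=\nabla^\perp\big(Ve(1-\chi)/y\big)$. Since $V\eps\ls\delta^{9/2}$,
\[
\nm{u^b}_{L^2_yL^\infty_x}\ls K^{-3/2}\delta^3,\qquad\nm{\nabla u^b}\ls\delta^2,\qquad yu_2^b=-(1-\chi)V\p_xe .
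\]
Test the momentum equation with $u^b$ and subtract the result from \eqref{energy}. With $F$ the first component of $\cB(z,z+z_e)$,
\begin{align*}
\frac12\frac d{dt}\nm{z-(u^b,0)}^2+\nu\nm{\nabla u}^2+\eta\nm j^2
&=\int\big(V\chi j\p_xe+V\p_xu\cdot u^b+\nu\nabla u:\nabla u^b-F\cdot u^b\big)\\
&\ls K^{1/2}\delta^5D+K^{-3/2}\delta^3D(D+\delta^{5/2}).
\end{align*}
For a large fixed $K$ we obtain $\frac d{dt}\nm{z-(u^b,0)}^2+c\delta^3D^2\le C\delta^7$. Since $\nm z\ls D$, the proposition follows. \qed

\section{Enhanced dissipation estimates}

\subsection{Resolvent estimate}

Fix $k\ge\alpha$ and write $G=G_k$. Let $\nm\cdot_{-1}$ and $\nm\cdot_{-2}$ be the norms dual to $\nm{\nabla\chi}$ on $H^1_0(I)$ and to $\nm{\Delta\chi}$ on $H_0^2(I)$.

\begin{lemma}\label{lem:res}
Let $c\in\mathbb R$ and $0<l\le1/10$. Suppose that $\phi\in H^2_0$ and $\psi\in H^2\cap H_0^1$ solve
\begin{equation}\label{res}
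c\psi-y\phi=f=f^0+f^1,\qquad c\Delta\phi-y\Delta\psi=g=g^0+g^1.
\end{equation}
Set
\[
E=l(\nm{\Delta\phi}+\nm{\Delta\psi})+l^{-1}(\nm{\nabla f^0}+\nm{g^0}_{-1})+l^{-2}(\nm{f^1}+\nm{g^1}_{-2}).
\]
Then, uniformly in $k,c,l$,
\[
\nm{\nabla\phi}+\nm{\nabla(\psi-\psi(0)G)}+l^{1/2}k|\psi(0)|\ls E .
\]
\end{lemma}

\begin{proof}
If $kl\ge1$, the claim follows from $k\nm{\nabla\chi}\le\nm{\Delta\chi}$ and \eqref{green}. So assume $kl\le1$. Replacing $(c,\phi)$ by $(-c,-\phi)$ if necessary, assume $c\ge0$.

\emph{Step 1: a scalar equation.} Let $y_1=1-l$ and $J=[-y_1,y_1]$. Convolve \eqref{res} with an even mollifier $\rho_l$ supported in $[-l,l]$. The commutator with $y$ is convolution with $l^2(\tilde\rho_l)'$, where $\tilde\rho_l$ is another rescaled bump function. Hence $\xi=\rho_l*\phi$ and $\rho_l*\psi$ solve \eqref{res} on $J$ with right sides $\tilde f$ and $g_1'+kg_2$. By Young's inequality, $\nabla\tilde f$, $g_1$ and $g_2$ are $O(lE)$ in $L^2(J)$ and $O(l^{1/2}E)$ in $L^\infty(J)$.

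Put $q=c^2-y^2$, $\sigma=c+|y|$ and $d=\big||y|-c\big|$, so that $|q|=\sigma d$. Add $c$ times the second equation to $y\Delta$ of the first. This gives
\begin{equation}\label{scalar}
\Pi'=k^2q\xi+k\sigma\gamma_2,\qquad \Pi:=q\xi'-\sigma\gamma_1,
\end{equation}
where $\sigma\gamma_1=cg_1+y\tilde f'-\tilde f+\tilde f(0)$ and $\sigma\gamma_2=cg_2-ky\tilde f$. By Hardy's inequality, $\gamma=(\gamma_1,\gamma_2)$ satisfies $\nm\gamma\ls lE$ and $\nm\gamma_\infty\ls l^{1/2}E$. Let $Y=\nm{\nabla\xi}_{L^2(J)}$ and $E_1^2=E(E+Y)$. We have $\nm\xi_\infty\ls k^{-1/2}Y$. Since $\phi\in H^2_0$, also $|\xi(\pm y_1)|\ls l^{1/2}E$.

\emph{Step 2: a weighted bound.} Let $\beta=(|q|+2c/k+k^{-2})^{-1}$ and $Q=\int_J\beta|q||\nabla\xi|^2$. Both $|q'|$ and $\sigma$ are at most $2c+2|q|^{1/2}\le k/\beta$. Thus $|\beta'|\le k\beta$ and $\beta\sigma\le k$. By \eqref{scalar},
\begin{equation}\label{Pi}
\nm{\beta\Pi}_\infty\ls k^{1/2}\nm{\beta\Pi}+k^{-1/2}\nm{(\beta\Pi)'}\ls k^{1/2}(Q^{1/2}+klE).
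\end{equation}
Cut $J$ at $\pm c$, multiply \eqref{scalar} by $\beta\bar\xi$, and integrate by parts on each piece. The sign of $q$ is constant on each piece, and $|\beta'q\xi'\xi|\le\frac12\beta|q||\nabla\xi|^2$. Therefore
\[
Q\ls\sum_{\text{endpoints}}\beta|\Pi||\xi|+\int_J\beta\sigma|\gamma||\nabla\xi| .
\]
On $\{d\ge l\}$ we have $\beta\sigma\le(\beta|q|)^{1/2}(k/l)^{1/2}$, and elsewhere we use $\beta\sigma\le k$. So the integral is $\ls(kl)^{1/2}EQ^{1/2}+klEY$. By \eqref{Pi}, the endpoints $\pm y_1$ contribute $\ls(kl)^{1/2}E(Q^{1/2}+klE)$. The endpoints $\pm c$ occur only if $c<y_1$. There $\Pi=-\sigma\gamma_1$, so they contribute $\ls(kl)^{1/2}EY$. We conclude that
\begin{equation}\label{Q}
Q\ls E_1^2,\qquad\text{and}\qquad Q\ls klE_1^2\quad\text{if }c\ge y_1 .
\end{equation}

\emph{Step 3: the resonant region.} Let $\lambda\in(0,1)$ and $J_\lambda=J\cap\{d\le\lambda/k\}$. Outside $J_\lambda$ we have $\beta|q|\gtrsim\lambda^2$, so $\nm{\nabla\xi}_{L^2(J\setminus J_\lambda)}\ls E_1/\lambda$. Suppose that $J_\lambda$ is not empty, and let $y_*=\min(c,y_1)$. Then
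\[
|\Pi(\pm y_*)|\ls c\,l^{1/2}E_1 .
\]
If $c<y_1$, this follows from $\Pi(\pm c)=-\sigma\gamma_1$. Otherwise $1/\beta(y_1)\ls c/k$, and it follows from \eqref{Pi} and \eqref{Q}.

For $y\in J_\lambda$, integrate \eqref{scalar} from the point $\pm y_*$ on the same side of the origin. On that segment $|q|\le|q(y)|$ and $\sigma\le2\sigma(y)$, and $k\int|\gamma_2|\ls l^{1/2}E$. Dividing by $|q(y)|$ gives
\[
|\xi'(y)|\ls k^2\int_{J_\lambda}|\xi|+\frac{l^{1/2}E_1}{d(y)} .
\]
Hence $\nm{\xi'}_{L^2(J_\lambda\cap\{d\ge l\})}\ls\lambda Y+E_1$. Also $k\nm\xi_{L^2(J_\lambda)}\ls\lambda^{1/2}Y$. Every interval of length $7l$ in $J$ contains one of length $l$ on which $d\ge l$, so
\[
\nm{\xi'}_{L^2(J\cap\{d<l\})}\ls\nm{\xi'}_{L^2(J\cap\{d\ge l\})}+l\nm{\xi''}.
\]
Altogether $Y\ls\lambda^{1/2}Y+E_1/\lambda$. Fixing $\lambda$ small gives $Y\ls E$. The mollification error and the contribution of $I\setminus J$ are $O(l\nm{\Delta\phi})$, so $\nm{\nabla\phi}\ls E$.

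\emph{Step 4: the magnetic field.} Let $\varrho^2=c^2+y^2+l^2$. By \eqref{res},
\[
\varrho^2\Delta\psi=2cy\Delta\phi+2c\phi'+c\Delta f-yg+l^2\Delta\psi .
\]
Test this with $\chi/\varrho^2$, where $\chi\in H^2_0$. The $n$th derivative of $cy/\varrho^2$ is $O(\varrho^{-n})$, and those of $c/\varrho^2$ and $y/\varrho^2$ are $O(\varrho^{-n-1})$. Since $\varrho\ge l$,
\[
\Big|\int\chi\Delta\psi\Big|\ls E\big(\nm{\nabla\chi}+\nm{\chi/\varrho}+l\nm{\Delta\chi}\big).
\]
For $\chi\in H_0^1$, cutoff and mollification give $\tilde\chi\in H_0^2$ with $l^{-1}\nm{\chi-\tilde\chi}+\nm{\nabla\tilde\chi}+l\nm{\Delta\tilde\chi}\ls\nm{\nabla\chi}$. So the estimate holds for all $\chi\in H^1_0$ without the last term. Take first $\bar\chi=\psi-\psi(0)G$. It vanishes at $0$, so Hardy's inequality and orthogonality give $\nm{\nabla\chi}\ls E$. Then take $\chi=G$. Since $\nm{\nabla G}+\nm{G/\varrho}\ls l^{-1/2}$, \eqref{green} gives $k|\psi(0)|\ls l^{-1/2}E$.
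\end{proof}

\subsection{Space-time estimate}

We prove Proposition \ref{prop:ED}. By conjugation it suffices to treat $k>0$. Write $u_k=(\phi_k',-ik\phi_k)$ with $\phi_k\in H_0^2$. The equation $\mathsf Lz=(F,f)$ reads
\[
d_t\psi_k-iky\phi_k=\eta j_k+f_k,\qquad d_t\Delta\phi_k-ikyj_k=\nu\Delta^2\phi_k+F_{1,k}'-ikF_{2,k}.
\]
After a Fourier transform in time and division by $ik$, this is \eqref{res}. We apply Lemma \ref{lem:res} with $l=\ell_k$. We put $R$ in $(f^0,g^0)$, and the dissipation and $\cB(z,z)$ in $(f^1,g^1)$. Here we use that the first component of $\cB(z,z)$ is $-\nabla\cdot(u\otimes u+\nabla\psi\otimes\nabla\psi)$ modulo a gradient.

To localize in time, first multiply $z_k$ by $\min(1,t/t_k,(T-t)/t_k)$ on $[0,T]$, where $t_k=(k\ell_k)^{-1}$. The derivative of this cutoff goes into $(f^0,g^0)$. Let $I_k$ be the set of times within $t_k$ of $0$ or $T$. On $I_k$ we use the trivial bound $X_k\ls D_k+\ell_k^{-1}\nm{z_k}$. Since $\delta^3\ls k\ell_k^3$, Plancherel's theorem gives
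\[
\int_0^TX_k^2\ls\int_0^T\Big(D_k^2+\frac{\nm{(z\otimes z)_k}^2}{\ell^6k^{4/5}}+\frac{|R|_*^2}{\ell^4k^{6/5}}\Big)+\int_{I_k}\ell_k^{-2}\nm{z_k}^2 .
\]
If $t<t_k$, then $t\ls1/\ell$ and $\ell_k^{-2}\le\ell^{-2}(\ell t)^{-1/2}$. The same holds for $T-t$. So the last terms sum to $O(\ell^{-3}\sup\nm z^2)$.

In $(z\otimes z)_{\ne}$ at least one factor has zero mean. The embeddings $L^{10/9}_x\subset H_x^{-2/5}$ and $H_x^{1/10}\subset L_x^{5/2}$, with \eqref{X2}, give
\[
\ell^{-3}\nm{(z\otimes z)_{\ne}}_{L^2_yH_x^{-2/5}}\ls\ell^{-3}\nm z\nm{z_{\ne}}_{L_y^\infty L_x^{5/2}}\ls\ell^{-5/2}\nm zX .
\]
This term is absorbed when $c_1$ is small. In the stationary case, apply Lemma \ref{lem:res} directly with $c=V$. \qed

\section{Estimates on the reconnected flux and the mean flow}

\subsection{The layer identity}

Appendix \ref{app} constructs smooth real functions $\mathsf M$ and $\Theta$, even and odd respectively, with
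\begin{equation}\label{profile}
\Theta''''=Y\mathsf M,\qquad \mathsf M+Y\Theta=1,\qquad \int_{\mathbb R}\mathsf M\,dY=C_0,\qquad|\mathsf M^{(n)}(Y)|\ls_n(1+|Y|)^{-6-n}.
\end{equation}
Write $G=G_\alpha$, $\Psi=\Psi_\alpha$ and $\phi=\phi_\alpha$. Let $\chi$ be a cutoff equal to $1$ for $|y|\le1-2\delta$ and to $0$ for $|y|\ge1-\delta$. Set
\[
m=\eta^{-1}\mathsf M(y/\delta),\qquad\vartheta_0=(\alpha\delta)^{-1}\Theta(y/\delta),\qquad\vartheta=\chi G\vartheta_0 .
\]
Since $\vartheta_0(0)=0$, we have $\vartheta\in H_0^2$. By \eqref{units} and \eqref{profile}, $\nu\vartheta_0''''=\alpha ym$ and $|\vartheta_0^{(n)}|\ls(|y|+\delta)^{-1-n}$. Also
\[
\eta m+\alpha y\vartheta-G=\mathsf M(1-G)-(1-\chi)G(1-\mathsf M),
\]
with $\mathsf M$ evaluated at $y/\delta$. It follows that
\begin{equation}\label{test}
\begin{gathered}
\nm\vartheta\ls\delta^{-1/2},\qquad\nm{\vartheta'}+\nm{(\vartheta-\vartheta_0)''}\ls\delta^{-3/2},\qquad\nm{\eta m+\alpha y\vartheta-G}\ls\delta^{3/2},\\
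\int_Im=\tau+O(\delta^3),\qquad\int_I|m||y|^n\ls\delta^{n-2}\quad(0\le n\le2).
\end{gathered}
\end{equation}
Define
\[
P(z)=\frac1\tau\int_I\big(m\psi_\alpha+i\phi'\vartheta'+i\alpha^2\phi\vartheta\big),\qquad
\cM(F,f)=\int_I\big(mf_\alpha+iF_{1,\alpha}\vartheta'-\alpha F_{2,\alpha}\vartheta\big).
\]
The bounds \eqref{P} follow from \eqref{test}. For the first one, use $\nm{\psi_\alpha'}_\infty\ls D$ and write the velocity terms as $-i\int\vartheta\Delta\phi$.

The functional $\cM$ does not see pressure gradients. Integration by parts gives
\[
\cM(\mathsf Lz)=\tau(\p_t+i\alpha V)P-\int_Ij_\alpha(\eta m+\alpha y\vartheta)+i\nu\int_I\big(\Delta\phi\,\Delta\vartheta-\phi''\vartheta_0''\big).
\]
The last integral equals $\int_I\big(\phi''(\vartheta-\vartheta_0)''-2\alpha^2\phi''\vartheta+\alpha^4\phi\vartheta\big)$. By \eqref{green} and \eqref{test},
\begin{equation}\label{layer}
\cM(\mathsf Lz)=\tau(\p_t+i\alpha V)P+2\alpha\coth(\alpha)\,\Psi+O(\delta^{3/2}D).
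\end{equation}

\subsection{Nonlinear contributions}

\begin{lemma}\label{lem:quad}
Let $\mu\in\mathbb R$, $(F,f)=\cB(z+\mu z_e,z+\mu z_e)$ and $\hat X=X_\ell(z)+|\mu|\delta^2$. Then
\begin{gather}
\Big\lVert\av{F_1}-\frac{2\alpha^2\mu\eps}{\sinh\alpha}(\im\Psi)\Dir\Big\rVert_{H^{-1}}+\nm{\av f}\ls\ell^{3/2}\hat X^2,\label{q1}\\
\big|\cM(F,f)+i\alpha\tau U(0)(\Psi+\mu ae_*)\big|\ls\delta^{-2}\ell\hat X^2.\label{q2}
\end{gather}
Moreover, $\nm{\av{u_1u_2+\p_x\psi\,\p_y\psi}}\ls\ell^{3/2}X^2$.
\end{lemma}

\begin{proof}
Let $\hat\psi=\psi+\mu e$, and note that $\nm{\nabla e}_\infty\ls\ell^{1/2}\delta^2$. We have $\av f=-\av{u\cdot\nabla\hat\psi}$ and $\av{F_1}=-\p_y\av{u_1u_2+\p_x\hat\psi\,\p_y\hat\psi}$. Only nonzero modes contribute to these averages. Every product containing a factor of $z^\perp$ is $O(\ell^{3/2}\hat X^2)$ in $L^2_y$, by \eqref{X1} and \eqref{X2}. The remaining part of $-\av{\p_x\hat\psi\,\p_y\hat\psi}$ is
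\[
-\sum_kk\im\Big((\Psi_kG_k+\mu e_k)'\,\overline{(\Psi_kG_k+\mu e_k)}\Big)=-2\alpha\mu\im\Psi\,(G'e_\alpha-Ge_\alpha')=\frac{\alpha^2\mu\eps}{\sinh\alpha}\im\Psi\operatorname{sgn}y .
\]
Here the Wronskian is constant on each half of $I$ and is evaluated at the walls. This proves \eqref{q1} and the last claim.

For \eqref{q2}, note that $F_1=-\omega u_2-j\p_x\hat\psi$. So $\nm{F_{1,\alpha}}\ls\ell^{1/2}\hat X^2$, while $\nm{F_{2,\alpha}}\ls\hat X^2$. These terms contribute $O(\delta^{-3/2}\ell^{1/2}\hat X^2)$. Next,
\[
f=-U\p_x\hat\psi-u_2\psi_0'-u_{\ne}\cdot\nabla\hat\psi_{\ne}.
\]
The $\alpha$-modes of the last two terms are $O(\ell\hat X^2)$ in $L^\infty$, by $\nm\phi_\infty\ls\nm{u_\alpha}\ls\ell X$ and \eqref{X2}. They contribute $O(\delta^{-2}\ell\hat X^2)$. Finally,
\[
|U\hat\psi_\alpha(y)-U\hat\psi_\alpha(0)|\ls|y|^{1/2}\ell^{1/2}\hat X^2 .
\]
By \eqref{test} the first term of $f$ gives the main term of \eqref{q2}, with error $O(\delta^{-3/2}\ell^{1/2}\hat X^2)$. Since $\ell\ge\delta$, the proof is complete.
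\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:red}]
Use Lemma \ref{lem:quad} with $\mu=1$. The mean of \eqref{eq} is $\p_tU-\nu U''=\av{F_1}$ and $\p_t\psi_0-\eta\psi_0''=\av f$. The second equation gives \eqref{psi0}. Divide the first by $\nu V_*\approx\delta^5$, and use $\alpha^2\eps_*e_*/\sinh\alpha=\nu V_*$.

Next apply $\cM$ to \eqref{eq}. Use \eqref{layer}, \eqref{q2} and $\cM(0,V\p_xe)=i\alpha\tau Vae_*+O(\delta^{9/2})$, and divide by $2\alpha\coth(\alpha)e_*=\alpha\tau V_*e_*\approx\delta^{5/2}$.

In both equations, replacing $\Psi$ by $P$ costs $O(\delta^{1/2}\cX(1+\cX))$. Since $\delta^{1/2}\le\ell\delta^{-1/2}\le\theta$, we obtain \eqref{red} with the stated error.
\end{proof}

\subsection{A priori form of the steady states}

Let $Z$ be a steady state. Propositions \ref{prop:abs} and \ref{prop:ED} and \eqref{Bstar} give $X_\delta(Z)\ls\delta^2$. So \eqref{red} holds with $|h|\ls\delta^{1/2}$. This means that
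\[
\zeta=\frac a{1+iw}+O(\delta^{1/2}),\qquad W=b+a(\im\zeta)(1-|y|)+O_{H^1}(\delta^{1/2}).
\]
Thus $w=W(0)$ solves \eqref{torque} up to $O(\delta^{1/2})$. If $w$ lies in a small fixed neighborhood of a simple root $r$, we say that $Z$ is \emph{attached to} $r$. In that case
\begin{equation}\label{steady}
X_\delta(Z)\ls\delta^2,\qquad\nm{W-W_r}_{H^1}+|\Phi-\zeta_r|\ls\delta^{1/2},\qquad\nm{Z_{\ne}}+\nm{\psi_0'}\ls\delta^{5/2},
\end{equation}
where the last bound comes from \eqref{X2} and \eqref{psi0}. If all roots are simple, every steady state is attached to one of them.

\subsection{The limit equation}

Let $\cY=L^1(0,S)+L^2(0,S)$.

\begin{lemma}\label{lem:slave}
Let $(W,\zeta)$ solve \eqref{red} with $W(s,\pm1)=b$, and let $r$ be any root of \eqref{torque}. Uniformly in $S$,
\[
\Big\lVert\zeta-\frac a{1+iw}\Big\rVert_\cY\ls\nm{|h|}_\cY+\kappa|\zeta(0)-\zeta_r|+\kappa^{1/4}\nm{W-W_r}_{L^2_sH^1}.
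\]
\end{lemma}

\begin{proof}
Since $w$ is real, the propagator of $\kappa\p_s+1+iw$ has modulus $e^{-(s-s')/\kappa}$. Applied to $\zeta-\zeta_r$, this operator gives $h_2-i\zeta_r(w-r)$. Hence $\nm{\zeta-\zeta_r}_\cY$, and then the $\cY$ norm of $\nm{\p_sW}_{H^{-1}}$, are bounded by a constant times
\[
H:=\nm{|h|}_\cY+\kappa|\zeta(0)-\zeta_r|+\nm{W-W_r}_{L^2_sH^1}.
\]
For $g\in H^1_0$ and $\sigma>0$ we have $\nm g_\infty\ls\sigma^{1/4}\nm g_{H^1}+\sigma^{-3/4}\nm g_{H^{-1}}$. Taking $g=W(s)-W(s-\sigma)$ shows that $\mathbf 1_{s>\sigma}|w(s)-w(s-\sigma)|$ has $\cY$ norm $\ls\sigma^{1/4}H$.

Now fix $s$ and apply Duhamel's formula to $s'\mapsto\zeta(s')-a/(1+iw(s))$. We get
\begin{align*}
\Big|\zeta(s)-\frac a{1+iw(s)}\Big|\le{}&e^{-s/\kappa}\big(|\zeta(0)-\zeta_r|+a|w(s)-r|\big)\\
&+\int_0^s\frac{e^{-\sigma/\kappa}}\kappa\big(|h_2(s-\sigma)|+a|w(s)-w(s-\sigma)|\big)\,d\sigma .
\end{align*}
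Take the $L^1$ norm of the first line and the $\cY$ norm of the second.
\end{proof}

The Dirichlet heat semigroup maps $H^{-1}$ to $L^\infty$ with norm $O(s^{-3/4})$, and it maps $H^{-1}$ to $L^\infty_sH^{-1}\cap L^2_sL^2$. Let $Y$ be the difference of two solutions of \eqref{limit}, one of them with an added source $g$. Since $\cT$ is Lipschitz,
\begin{equation}\label{volt}
|Y(s,0)|\ls s^{-3/4}\nm{Y|_{s=0}}_{H^{-1}}+\int_0^s(s-s')^{-3/4}\big(|Y(s',0)|+\nm{g(s')}_{H^{-1}}\big)\,ds' .
\end{equation}
Integrate against $e^{-Ks}$ with $K$ large, and then use Duhamel's formula again. This gives
\begin{equation}\label{stab}
\nm{Y(\cdot,0)}_{L^1_s}+\nm Y_{L^\infty_sH^{-1}\cap L^2_sL^2}\ls_S\nm{Y|_{s=0}}_{H^{-1}}+\nm g_{L^1_sH^{-1}} .
\end{equation}

\begin{proof}[Proof of \eqref{conv}]
Constants here depend on $M$ and $S$. By Proposition \ref{prop:abs}, $\sup_t\nm z\ls\delta^2$. So Proposition \ref{prop:ED} applies with $\ell=K\delta^{4/5}$, for a large fixed $K$, and $R=\cB(z,z_e)-(0,V\p_xe)$. As $|R|_*\ls\delta^{5/2}D+\delta^{9/2}$, it gives
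\begin{equation}\label{Xglobal}
\nm\cX_{L^2(0,S)}\ls1,\qquad\text{and hence}\qquad\nm{z_{\ne}}_{L^2_sL^2}\ls\delta^{12/5}.
\end{equation}
By Proposition \ref{prop:red}, $\nm{|h|}_{L^1}\ls\delta^{1/5}$. By \eqref{P}, $\kappa|\zeta(0)|\ls\delta^{1/2}$ and $|\zeta-\Phi|\ls\delta^{1/2}\cX$. Lemma \ref{lem:slave} then gives $\nm{\zeta-a/(1+iw)}_{L^1}\ls\delta^{1/5}$. So $W$ solves \eqref{limit} with a source that is $O(\delta^{1/5})$ in $L^1_sH^{-1}$, and \eqref{stab} concludes the proof.
\end{proof}

\section{Estimates near a steady state}\label{sec:local}

Let $r$ be a simple root, and let $Z=(u^Z,\psi^Z)$ satisfy \eqref{steady}. In this section $z$ denotes a perturbation of $Z$, solving
\begin{equation}\label{pert}
\mathsf Lz=\cB(z,Z+z_e)+\cB(Z,z)+\cB(z,z).
\end{equation}
Dropping the last term gives the linearized equation. In either case,
\begin{equation}\label{N}
\frac12\frac d{dt}\nm z^2+\nu\nm{\nabla u}^2+\eta\nm j^2=N:=\int\big(j\,u^Z\cdot\nabla\psi-j^Zu\cdot\nabla\psi-(u\cdot\nabla u^Z)\cdot u\big).
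\end{equation}
Let $\cL=-\p_y^2+2a^2\cT'(r)\Dir$, with form domain $H^1_0$. The minimum of $\int|g'|^2$ subject to $g(0)=1$ is $2$, attained at $1-|y|$. So $\cL$ is invertible because $r$ is simple, and it is positive exactly when $r$ is stable.

\subsection{Energy transfer}

The next lemma shows that the perturbation can gain energy only through its mean flow.

\begin{lemma}\label{lem:N}
For $\delta\le\ell\le\delta^{5/6}$, there holds $|N|\ls\delta^{3+1/48}X^2+\delta^{5/2}\ell^{1/2}\nm U_\infty X$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:X} at scale $\delta$, we have $\nm{Z^\perp}\ls\delta^3$ and $\nm{|\p_x|^{1/2}Z^\perp}\ls\delta^{21/8}$, and the quantities in \eqref{X2} for $Z$ are $O(\delta^{5/2})$. Split each of the three factors in $N$ into its mean and its nonzero modes. Terms with two or three means vanish.

\emph{No mean.} By \eqref{X3} these terms are $O(\delta^2\ell^{5/4}X^2)$.

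\emph{The mean of $Z$.} After integration by parts these terms are
\[
-\int j_0^Z\av{u\cdot\nabla\psi}-\int(U^Z)'\av{u_1u_2+\p_x\psi\,\p_y\psi}.
\]
They are $O(\delta^2\ell^{3/2}X^2)$ by Lemma \ref{lem:quad}.

\emph{The mean $\psi_0$.} The term $\int j_0\,u^Z_{\ne}\cdot\nabla\psi_{\ne}$ is $O(\delta^3\ell^{1/2}X^2)$. The other two have the form
\[
\int\Delta\tilde\psi\,\tilde u_2\,\psi_0'=-\int\psi_0''\,\tilde u_2\,\p_y\tilde\psi-\int\psi_0'\big(\p_x\tilde\psi\,\p_x\tilde u_2-\p_y\tilde\psi\,\p_x\tilde u_1\big),
\]
with $(\tilde u,\tilde\psi)=(u^Z_{\ne},\psi_{\ne})$ or $(u_{\ne},\psi^Z_{\ne})$. In the last integral, share the derivative $\p_x$ equally between $\tilde u$ and $\nabla\tilde\psi$. The resulting bound is
\begin{equation}\label{mixed}
\big(\delta^3\ell^{1/2}+\delta^{21/8}\ell^{1/2}+\delta^{5/2}\ell+\delta^{5/2}\ell^{5/8}\big)X^2 .
\end{equation}

\emph{The mean $U$.} The velocity terms are $-\int U\p_xu^Z\cdot u_{\ne}+\int U'u_2u^Z_{1,\ne}$, and they are also bounded by \eqref{mixed}. The magnetic term is
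\[
-\int j^Z_{\ne}U\p_x\psi=\int U\nabla\psi^Z_{\ne}\cdot\p_x\nabla\psi+\int U'\p_y\psi^Z_{\ne}\,\p_x\psi .
\]
Sharing $\p_x$ bounds the first integral by $\delta^{5/2}\ell^{1/2}\nm U_\infty X$. In the second, the terms containing $Z^\perp$ or $z^\perp$ are bounded by \eqref{mixed}. For the product of the slow parts, note that $G_kG_k'$ has total variation $O(|k|)$. Hence
\[
\sum_k|k\Psi_k^Z\Psi_k|\,\Big|\int U'G_kG_k'\Big|\ls\nm U_\infty\sum_kk^2|\Psi_k^Z\Psi_k|\ls\delta^{5/2}\ell^{1/2}\nm U_\infty X .
\]
For $\ell\le\delta^{5/6}$, every coefficient of $X^2$ above is at most $\delta^{3+1/48}$.
\end{proof}

\subsection{Nondegeneracy and local stability}

The remainders in Lemma \ref{lem:quad} are quadratic in $(z,\mu)$, so their bounds polarize. We repeat the proof of Proposition \ref{prop:red} for \eqref{pert}. With $\tilde W=U/V_*$, $\tilde w=\tilde W(s,0)$ and $\tilde\zeta=P(z)/e_*$, the result is
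\begin{equation}\label{redpert}
\begin{gathered}
\p_s\tilde W-\tilde W''=2a(\im\tilde\zeta)\Dir+h_1,\qquad\kappa\p_s\tilde\zeta+(1+ir)\tilde\zeta+i\zeta_r\tilde w+i\tilde w\tilde\zeta=h_2,\\
|h|\ls\theta(\cX+\cX^2).
\end{gathered}
\end{equation}
Here we have replaced the values $W(0)$ and $\Phi$ of $Z$ by $r$ and $\zeta_r$. By \eqref{steady} and \eqref{X2}, this costs $O(\ell^{1/2}\cX)$, and $\ell^{1/2}\le\theta$. For the linearized equation, the terms $i\tilde w\tilde\zeta$ and $\cX^2$ are absent.

\begin{lemma}\label{lem:unique}
At most one steady state is attached to $r$, and the linearization at it has trivial kernel.
\end{lemma}

\begin{proof}
The difference of two such states solves the stationary equation linearized at their midpoint, and the midpoint satisfies \eqref{steady}. So it suffices to show that a time-independent solution $z$ of the linearized equation vanishes. Take $\ell=\delta$. Proposition \ref{prop:ED} and \eqref{Bstar} give $X\ls D$. Eliminate $\tilde\zeta$ from \eqref{redpert}, using $\operatorname{Re}(1+ir)^{-2}=\cT'(r)$. This gives $\nm{\cL\tilde W}_{H^{-1}}\ls\delta^{1/2}\cX$, so $\nm U_\infty\ls\delta^{1/2}X$. By \eqref{N} and Lemma \ref{lem:N}, $\delta^3D^2\ls\delta^{3+1/48}D^2$. Hence $z=0$.
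\end{proof}

\begin{proposition}\label{prop:loc}
Let $\delta\le\ell\le\delta^{5/6}$ and $\Lambda=(\ell/\delta)^{1/2}$. Let $z$ solve \eqref{pert} on $[0,T]$, and suppose that
\[
\cN(T):=\sup_{t\le T}\nm z+\delta^{3/2}\nm{X_\ell}_{L^2(0,T)}\le c_1\ell^{5/2}.
\]
Then
\[
\cN(T)\ls\Lambda\big(\nm{z(0)}+\iota\nm{U(T)}_{H^{-1}}\big),
\]
where $\iota=0$ if $r$ is stable and $\iota=1$ otherwise.
\end{proposition}

\begin{proof}
Set
\[
n=\delta^{-2}\cN(T),\qquad n_0=\delta^{-2}\big(\nm{z(0)}+\iota\nm{U(T)}_{H^{-1}}\big),\qquad n_1=\nm{\tilde W}_{L^2_sL^\infty_y}.
\]
Then $n_0+\nm\cX_{L^2_s}\ls n\ls\delta^{1/12}$. Proposition \ref{prop:ED}, \eqref{N} and Lemma \ref{lem:N} give $n^2\ls n_0^2+\delta^{1/48}n^2+\Lambda n_1n$. Thus
\begin{equation}\label{n}
n\ls n_0+\Lambda n_1 .
\end{equation}

By \eqref{redpert}, the pair $(W_r+\tilde W,\zeta_r+\tilde\zeta)$ solves \eqref{red}. Since $\theta\le\delta^{1/4}$, we have $\nm{|h|}_\cY\ls\delta^{1/4}n$. By \eqref{P}, $\kappa|\tilde\zeta(0)|\ls\delta^{1/2}n$. Lemma \ref{lem:slave} and Taylor's formula for $\cT$ now give
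\[
\p_s\tilde W+\cL\tilde W=g,\qquad\big\lVert\nm g_{H^{-1}}\big\rVert_\cY\ls\delta^{1/4}n+n_1^2 .
\]
Solve this equation forward from $0$ on the positive spectral subspace of $\cL$, and backward from $S=\nu T$ on the negative one. Then $\tilde W=W^{hom}+W^{src}$, and the eigenfunction expansion gives
\[
\nm{W^{hom}}_{L^2_sH^1}\ls n_0,\qquad\nm{W^{src}}_{L^2_sL^2}\ls\delta^{1/4}n+n_1^2 .
\]
By subtraction, $\nm{W^{src}}_{L^2_sH^1}\ls n$. Interpolating, $n_1\ls n_0+\delta^{1/8}n+n^{1/2}n_1$, and the last term is absorbed. Insert this in \eqref{n} and use $\Lambda\delta^{1/8}\le\delta^{1/24}$.
\end{proof}

\section{Steady states and long-time behavior}

We now assume that all roots are simple, and $z$ again denotes a solution of \eqref{eq}.

\subsection{Proof of Theorem \ref{thm1}(i) and (ii)}

Invert the Stokes operator and the Dirichlet Laplacian in the stationary form of \eqref{eq}. This gives an equation $z=\mathcal K(z)$, where $\mathcal K$ is a compact quadratic map on the space $\{D(z)<\infty\}$. We use the Leray--Schauder degree \cite{De}. For $a=0$, the energy identity shows that $z=\mu\mathcal K(z)$ has only the zero solution for $\mu\in[0,1]$, so this solution has index $1$. By Proposition \ref{prop:abs} and homotopy in $a$, the total degree is $1$ for every $(a,b)$.

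Let $r$ be stable. Consider the parameters $(a',r+a'^2\cT(r))$ for $0\le a'\le a$. Along this path $r$ remains a root, with $1+a'^2\cT'(r)$ bounded below. The set of $a'$ for which some steady state is attached to $r$ contains $0$. It is closed by compactness and \eqref{steady}. It is open by \eqref{steady}, Lemma \ref{lem:unique} and the implicit function theorem. So $Z_r$ exists, and its index is $1$ by continuation.

If there are three roots, the two states just found have total index $2$. So there is another steady state. By Lemma \ref{lem:unique} it is attached to the middle root and is the only other one, so its index is $-1$. With \eqref{steady}, this proves (i).

Write the eigenvalue problem at the middle state as $z=\mathcal K_\lambda z$, by inverting $\lambda\ge0$ plus the dissipative operators. The operators $\mathcal K_\lambda$ are compact. In \eqref{N} we have $|N|\ls\nm z^{1/2}D^{3/2}$, so for large $\lambda$ the equation $z=\mu\mathcal K_\lambda z$ has only the zero solution for $\mu\in[0,1]$. The index of $\mathrm{Id}-\mathcal K_\lambda$ is therefore $1$ for large $\lambda$ and $-1$ for $\lambda=0$. Hence there is a positive eigenvalue.

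For stable $r$, use Proposition \ref{prop:loc} with $\ell=\delta$ and a continuity argument. If $\nm{z(0)-Z_r}\le c\delta^{5/2}$ with $c$ small, then for all $t_0\ge0$,
\[
\sup_{t\ge t_0}\nm{z-Z_r}^2+\nu\int_{t_0}^\infty\nm{z-Z_r}^2\,dt\ls\nm{z(t_0)-Z_r}^2 .
\]
It follows that $\nu(t-t_0)\nm{z(t)-Z_r}^2\ls\nm{z(t_0)-Z_r}^2$. So the distance to $Z_r$ is halved in every time interval of length $C/\nu$, which proves (ii). \qed

\subsection{Proof of Theorem \ref{thm1}(iii) and end of the proof of Theorem \ref{thm2}}

Let $\cS_s$ be the semiflow of \eqref{limit} on $L^2(I)$. The source is a bounded multiple of $\Dir$, so $\cS_1$ maps bounded sets of $L^2$ to precompact sets of $H^1$. The equation is the gradient flow of
\[
\frac12\int_I|W'|^2+a^2\log\big(1+W(0)^2\big),
\]
and it has finitely many equilibria. By the invariance principle \cite{Ha}, every orbit converges to an equilibrium. A bounded orbit defined for all $s\in\mathbb R$ converges at both ends, and it is constant if the two limits agree.

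By Proposition \ref{prop:abs} and a shift in time, we may assume $\nm{z(t)}\ls\delta^2$ for all $t\ge0$, with a constant independent of the solution. In the setting of Theorem \ref{thm2} no shift is needed, and constants depend on $M$. Let $W^{(n)}$ be the mean flow at $s=n$. These functions lie in a fixed ball of $L^2$, and \eqref{conv} gives
\begin{equation}\label{pseudo}
\nm{W^{(n+1)}-\cS_1W^{(n)}}_{H^{-1}}\ls\delta^{1/5}.
\end{equation}

\emph{Step 1: dynamics near an equilibrium.} Let $Y(s)=\cS_s(W_r+Y_0)-W_r$. Gronwall's lemma for \eqref{volt} gives $|Y(s,0)|\ls s^{-3/4}\nm{Y_0}_{H^{-1}}$ on $(0,1]$. We have $|\cT(r+q)-\cT(r)-\cT'(r)q|\ls|q|^{5/4}$ for all real $q$, and $s^{-15/16}$ is integrable. So $Y_n=W^{(n)}-W_r$ satisfies
\[
\nm{Y_{n+1}-e^{-\cL}Y_n}_{H^{-1}}\ls\nm{Y_n}_{H^{-1}}^{5/4}+\delta^{1/5}.
\]
In the equivalent norm $\nm{|\cL|^{-1/2}\cdot}$, the map $e^{-\cL}$ strictly contracts the positive subspace of $\cL$ and strictly expands the negative one. Let $L=\limsup\nm{Y_n}_{H^{-1}}$. Summing forward on the first subspace and backward on the second gives $L\ls L^{5/4}+\delta^{1/5}$. So there is $c_2>0$, independent of $\delta$, such that
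\begin{equation}\label{gap}
L\le c_2\quad\Longrightarrow\quad L\ls\delta^{1/5}.
\end{equation}
If $r$ is stable, fix a small open ball $\mathcal U_r$ around $W_r$ in the equivalent norm. For small $\delta$, a sequence satisfying \eqref{pseudo} that enters $\mathcal U_r$ stays there and has $L\le c_2$.

\emph{Step 2: every solution has $L\le c_2$ for some root.} Suppose that this fails along a sequence $\delta_i\to0$. The corresponding sequences $W^{(n)}$ never enter a ball $\mathcal U_r$. Choose $n_i\to\infty$ such that, if there is a middle equilibrium, $W^{(n_i)}$ is at distance at least $c_2$ from it. By compactness, \eqref{pseudo} and \eqref{stab}, a subsequence of $(W^{(n_i+n)})_{n}$ converges termwise in $H^{-1}$ to the values of a bounded complete orbit of $\cS_s$. These values avoid the balls $\mathcal U_r$. Both limits of the orbit must then be the middle equilibrium, so the orbit is constant. This contradicts the choice of $n_i$, or the absence of a middle equilibrium.

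In the setting of Theorem \ref{thm2}, $\cS_nW_{in}\in\mathcal U_r$ for some $n$. By \eqref{conv}, $W^{(n)}\in\mathcal U_r$ for small $\delta$. So the root is the one selected by $W^0$.

\emph{Step 3: convergence.} Let $r$ be this root. By \eqref{gap}, \eqref{conv} and \eqref{stab}, on every interval $n\le s\le n+1$ with $n$ large,
\[
\nm{W-W_r}_{L^\infty_sH^{-1}\cap L^2_sL^2}\ls\delta^{1/5}.
\]
On the same intervals, \eqref{Xglobal} gives $\nm{z_{\ne}}_{L^2_sL^2}\ls\delta^{12/5}$, and the heat equation \eqref{psi0} gives $\nm{\psi_0'}_{L^2_sL^2}\ls\delta^{11/5}$. Comparing with \eqref{steady}, we find a time $t_0$ such that
\[
\nm{z(t_0)-Z_r}+\sup_{t\ge t_0}\nm{U(t)-U^{Z_r}}_{H^{-1}}\ls\delta^{11/5}.
\]
Apply Proposition \ref{prop:loc} to $z-Z_r$ from time $t_0$, with $\ell=\delta^{5/6}$. We have
\[
\Lambda\delta^{11/5}=\delta^{127/60}\ll\delta^{125/60}=\ell^{5/2}.
\]
So by continuity $\cN(T)\le c_1\ell^{5/2}$ for all $T$. In particular $\nm{z-Z_r}$ is square integrable in time, and it tends to zero along a sequence $t_i\to\infty$. Applying Proposition \ref{prop:loc} on each $[t_i,t_{i+1}]$ shows that $\nm{z(t)-Z_r}\to0$. \qed

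\appendix
\section{Properties of the layer profile}\label{app}

The system in \eqref{profile} is the classical visco-resistive layer equation, and $C_0$ is the constant of \cite{F93,F98}. We solve it by the Fourier transform $\hat g(\xi)=\int e^{-i\xi Y}g\,dY$. With $K_{5/6}$ the modified Bessel function, set
\[
\hat{\mathsf M}(\xi)=\frac{2C_0}{\Gamma(5/6)}\Big(\frac{|\xi|^3}6\Big)^{5/6}K_{5/6}\Big(\frac{|\xi|^3}3\Big),\qquad\hat\Theta=i\xi^{-4}\hat{\mathsf M}' .
\]
Bessel's equation gives $(\xi^{-4}\hat{\mathsf M}')'=\hat{\mathsf M}$ for $\xi\ne0$. The function $\hat{\mathsf M}$ and all its derivatives decay rapidly at infinity. The series for $K_{5/6}$ gives $\hat{\mathsf M}=p_1(\xi^6)+|\xi|^5p_2(\xi^6)$, where $p_1,p_2$ are entire and
\[
p_1(0)=C_0,\qquad p_2(0)=-6^{-5/3}C_0\frac{\Gamma(1/6)}{\Gamma(11/6)}=-\frac\pi5 .
\]
So $\mathsf M$ is smooth, real and even, with integral $C_0$. The singularity $|\xi|^5$ gives the decay stated in \eqref{profile}. The function $\xi^{-4}\hat{\mathsf M}'$ is bounded and odd and jumps by $-2\pi$ at the origin. Thus $\Theta$ is smooth, real and odd, $\xi^4\hat\Theta=i\hat{\mathsf M}'$, and $\hat{\mathsf M}+i\hat\Theta'$ is $2\pi$ times the Dirac mass at $\xi=0$. These are the two equations in \eqref{profile}.

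\end{document}
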